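\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\uw}{\mathcal{U}}
\newcommand{\si}{\mathcal{S}}
\newcommand{\co}{\mathcal{C}}
\newcommand{\reg}{\mathcal{O}}

\begin{document}

\title{Ergodicity of billiards with an infinite cusp\\ of general shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a positive function on $(0,+\infty)$ that has $f''>0$ and tends to zero at infinity, and let $Q$ be the part of the first quadrant below its graph. Lenci proved that the billiard in $Q$ is ergodic when $f$ behaves like a power.

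We prove ergodicity with no assumption on the rate of decay of $f$. We only ask that the oscillation of the curvature satisfy a logarithmic integrability condition. This covers $f(x)=e^{-kx}$, as conjectured by Lenci, as well as superexponential cusps, arbitrarily slow cusps and the hyperbola billiard. Under the same condition, the return map to the vertical side is Bernoulli if that side is bounded, and the flow is mixing if the area is finite. Local stable and unstable manifolds exist even without the condition.

\medskip\noindent
Mathematics Subject Classification: 37C83, 37D25, 37A40.
\end{abstract}

\section{Historical introduction}

The ergodic theory of dispersing billiards starts with Sinai's proof \cite{s} that a torus with convex scatterers gives a $K$-system. Gallavotti and Ornstein \cite{go} then obtained the Bernoulli property. Two general tools grew out of this work. One is the theory of Katok and Strelcyn \cite{ks}, which supplies local stable and unstable manifolds and their absolute continuity. The other is the local ergodicity theorem of Sinai and Chernov \cite{sc}, refined in \cite{kss,lw}. Both were designed for compact tables.

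Lenci \cite{l1} carried these tools over to the unbounded table $Q$ that lies between the positive semiaxes and the graph of a convex function $f$ vanishing at infinity. He constructed absolutely continuous invariant manifolds under five asymptotic conditions on $f$, called (A1)--(A5), and proved ergodicity for $f(x)=Cx^{-p}$. He conjectured that many other profiles are ergodic, and named $Ce^{-kx}$. The restriction to powers comes from the non-contraction property required in \cite{lw}, which he verified through scale invariance.

Later results on ergodicity also concern power-like cusps. In \cite{l2} Lenci treated $f(x)=\upsilon(x)x^{-p}$, where $p>0$ and $\upsilon$ is slowly varying in a $C^3$ sense. Arbieto, Markarian, Pacifico and Soares \cite{amps} state the $K$-property under (A1)--(A5), but their argument takes the ergodicity from \cite{l1} as an input. Lenci, P\`ene and Zhang \cite{lpz} have recently proved ergodicity and limit theorems for dispersing tables whose cusps are exact powers and whose asymptotes hit a dispersing wall.

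\medskip

In this paper the rate of decay plays no role. For every $C^2$ function with $f''>0$ we construct the invariant manifolds. Under one more condition, (H) below, we prove their absolute continuity and the ergodicity of the billiard. We also get the Bernoulli property of the return map and the mixing of the flow, whenever the respective measures are finite. At infinity, (H) follows from (A4) and (A5) alone, and it is far weaker: it lets $x|f'''|/f''$ grow like $\exp(f^{-1/2})$. We do not know whether (H) can be dropped, and we obtain no rates of mixing.

The scheme of proof is that of \cite{sc,kss,lw}. From \cite{l1} we borrow three ideas: measuring neighborhoods of the singularities along cone directions, using the returns to a set of finite measure as a clock, and controlling the depth of excursions by transparent walls. Two estimates replace the asymptotic analysis of the cusp.

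The first concerns singularities. If distances are measured by the width of wave fronts, the $\eps$-neighborhood of the singular trajectories has measure of order $\eps$ times the total curvature of the boundary, which is finite for every convex $f$. The far part of the cusp has little total curvature and so contributes little. No non-contraction property is then needed.

The second concerns distortion. An excursion into the cusp can contain so many collisions that even the logarithm of their number is not integrable. We bound the distortion along an excursion by a telescoping sum that does not depend on this number.

Section \ref{sec-prelim} contains the assumption and the main theorem, and Section \ref{sec-cone} the cones. The singularities are studied in Section \ref{sec-sing}. The invariant manifolds are built in Section \ref{sec-lsum} and shown to be absolutely continuous in Section \ref{sec-ac}. Ergodicity is proved in Section \ref{sec-erg} and the mixing properties in Section \ref{sec-mix}. Section \ref{sec-ex} gives examples, and the Appendix contains the telescoping lemma.

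\section{Mathematical preliminaries}\label{sec-prelim}

Throughout, $f:(0,+\infty)\to(0,+\infty)$ is $C^2$, $f''>0$, and $f(x)\to0$ as $x\to+\infty$. The table $Q$ is the closure of $\{x>0,\ 0<y<f(x)\}$. We set $f(0):=f(0^+)$. If this is finite, $V:=(0,f(0))$ is a corner or a compact cusp. Otherwise $Q$ has a second infinite cusp, and all references to $V$ are to be ignored.

Let $\uw$ be the graph of $f$, with arc length $r$ increasing with $x$, and curvature $k>0$. Let $\alpha\in(0,\pi/2)$ be the angle between its tangent and the $x$-axis. Then $d\alpha=-k\,dr$, so
\begin{equation}\label{total}
\int_\uw k\,dr\le\pi/2 .
\end{equation}

\noindent\textsc{Assumption for absolute continuity and ergodicity:} $k$ is locally Lipschitz, and
\[
\int_0^1\log^+\omega(a)\,da<\infty, \tag{H}
\]
where
\[
\omega(a):=\operatorname{ess\,sup}\Big\{(1+|q|)\,\Big|\frac{d\log k}{dr}(q)\Big| \ :\ q=(x,y)\in\uw,\ \min(x,y)\ge a\Big\}.
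\]

\begin{theorem}\label{main}
(a) Almost every trajectory has local stable and unstable manifolds (Definition \ref{def-lsm}).

If \emph{(H)} holds, then moreover:
\begin{itemize}
\item[(b)] these manifolds are absolutely continuous (Theorem \ref{thm-ac});
\item[(c)] the billiard flow in $Q$, the return map to $\uw$ and the return map to the vertical side are conservative and ergodic;
\item[(d)] if $f(0)<\infty$, the return map to the vertical side is isomorphic to a Bernoulli shift;
\item[(e)] if $Q$ has finite area, the flow is mixing.
\end{itemize}
\end{theorem}

Here ergodic means that every invariant set is null or has null complement.

\medskip

As in \cite{l1}, let $Q_2$ be the union of $Q$ and its mirror image in the $x$-axis, and let $Q_4$ be the union of $Q_2$ and its mirror image in the $y$-axis. We draw all trajectories in $Q_4$. This is the exterior of four convex obstacles $B_1,\dots,B_4$, with $B_i$ in the $i$-th quadrant. Let $O$ be the origin and $\rho_0:=\operatorname{dist}(O,\uw)$. When we argue by symmetry we may also exchange $x$ and $y$. Those arguments allow the right end of $\uw$ to lie on the $x$-axis.

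A collision is \emph{singular} if it is tangential or occurs at $\pm V$, and \emph{regular} otherwise. A \emph{link} is the oriented segment between two consecutive collisions. The \emph{itinerary} of a trajectory is the sequence of obstacles that it hits. Let $\ph\in(0,\pi)$ be the angle between a link and the boundary at its initial point. The invariant measure on links is
\[
d\mu=\sin\ph\,dr\,d\ph=dp\,d\vartheta,
\]
where $\vartheta$ is the direction of the line carrying the link and $p$ is its signed distance from $O$. A line carries at most two links.

Our cross section $\Sigma$ consists of the unit vectors $(\cos\theta,\sin\theta)$ based at $(0,y)$, with $|y|<f(0)$ and $|\theta|<\pi/2$. There $d\mu=\cos\theta\,dy\,d\theta$. We identify a leftward crossing of the $y$-axis with its mirror image. The map $R$ that sends one crossing to the next is then the return map to the vertical side of $Q_2$. Time reversal is $\iota(y,\theta)=(y,-\theta)$.

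\begin{lemma}\label{lem-rec}
A trajectory that does not run along an axis and has no singular collision in the future is defined for all positive times, and crosses both axes infinitely often. The flow is conservative.
\end{lemma}

\begin{proof}
The argument goes back to Leontovich \cite{le}; see also \cite[\S2]{l1}. There are infinitely many collisions, because every half-line in $Q_4$ lies on an axis. Suppose that they eventually alternate between $B_1$ and $B_4$, at points $(x_n,\pm y_n)$ with slope angles $\alpha_n$. The angle $\psi_n\in(0,\pi)$ between the velocity and the positive $x$-axis increases by $2\alpha_n$ at each of them. Hence $\sum\alpha_n<\infty$. It follows that the right end of $\uw$ is a cusp, that $y_n\to0$, and that $\psi_n<\pi/2$. By convexity,
\[
y_{n+1}\ge y_n-(x_{n+1}-x_n)\tan\alpha_n\ge y_n(1-2\cot\psi_1\tan\alpha_n).
\]
This gives $\inf y_n>0$, a contradiction. By symmetry, both axes are crossed infinitely often. This cannot happen in finite time, since the trajectory would converge to $O$.

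The trajectory therefore crosses $\{|x|=|y|\}\cap Q_4$ infinitely often. This set has finite length, so it defines a cross section of finite measure, and Poincar\'e recurrence applies.
\end{proof}

Given $U\subset\Sigma$, we call \emph{visit} a crossing of the $y$-axis that belongs to $U$. For $z\in U$, time $0$ is the first visit. If $D$ is a measurable set of links and $m\ge1$, then
\begin{equation}\label{count}
\mu\{z\in U:\text{ a link of $z$ that starts after exactly $m$ visits lies in }D\}\le\mu(D).
\end{equation}
Indeed, the map that sends $z$ to the first such link preserves $\mu$ piecewise. It is injective, because $z$ is recovered by going back $m$ visits.

The letter $C$ denotes constants that may change from line to line.

\section{The cone field}\label{sec-cone}

A \emph{beam} is a $C^1$ family of trajectory segments, with parameter $s$, that have a common itinerary and only regular collisions. Its Jacobi field $J(s,t)$ is the component of the $s$-derivative of the position that is normal to the velocity, with signs chosen so that $J$ is continuous in $t$. A dot denotes $\partial_t$. We use the following standard facts \cite[Ch.~3]{cm}.
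\begin{itemize}
\item[(J1)] On a link, $J$ is linear in $t$ and $|\dot J|=|\partial_s\vartheta|$. The signed distance from a fixed point $P$ to the line of the link has $s$-derivative $\pm J$, evaluated (by linear extension) at the foot of $P$ on that line.
\item[(J2)] At a collision, $|J|=\sin\ph\,|\partial_sr|$, and $\dot J$ increases by $\kappa J$, where $\kappa:=2k/\sin\ph$. Also $|\partial_s\ph|\le k|\partial_sr|+|\dot J|$, with $\dot J$ taken on either side of the collision.
\end{itemize}
Thus $J\dot J$ is nondecreasing in time. A beam is \emph{convergent} where $J\dot J\le0$ and \emph{divergent} where $J\dot J\ge0$. Its \emph{width} at a collision or at a crossing is $\int|J|\,ds$. If it is convergent on a link of length $\tau$, then $|\dot J|\le|J|/\tau$ at the start of that link. A tangent vector $(dy,d\theta)$ to $\Sigma$ has $J(0)=\cos\theta\,dy$ and $\dot J(0)=d\theta$.

Let $\reg_n\subset\Sigma$ be the open set of points whose first $n$ collisions are regular, and $\reg_\infty:=\bigcap_n\reg_n$. For $z\in\reg_n$, let $\co_n(z)$ be the cone of vectors that are convergent just after the $n$-th collision. These cones are continuous in $z$ and decrease with $n$.

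\begin{proposition}
For $z\in\reg_\infty$, the set $E^s(z):=\bigcap_n\co_n(z)$ is a line of finite negative slope.
\end{proposition}

\begin{proof}
The intersection contains a line by compactness. Its vectors satisfy $|J(t)|\le|J(0)|$ and $|\dot J(t)|\le|J(0)|/t$. The Wronskian of two of them is constant and tends to $0$, so they are proportional. A nonzero one has $J(0)\ne0$, and $J(0)\dot J(0)<0$ because $\kappa>0$ at the first collision.
\end{proof}

Let $\si$ be the set of \emph{singular links}, those that end at a singular collision. It consists of finitely many $C^1$ families, each parametrized by its direction $\vartheta$. We write $|I|$ for the Lebesgue measure of $I\subset\si$ in this parameter, so $|\si|<\infty$. Up to symmetry there are two kinds. A link of the first kind starts on $B_2$ and is tangent to $B_1$; its continuation hits $B_4$ transversally. A link of the second kind starts on $B_4$ and ends at $V$. This kind occurs only if $V$ is a corner of positive angle. (We disregard the link along the $y$-axis, which no other trajectory reaches.)

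\begin{lemma}\label{lem-sing}
The set $\Sigma\setminus\reg_\infty$ is null, and $\Sigma\setminus(\reg_\infty\cup\iota\reg_\infty)$ is countable. All but countably many singular links have only regular collisions in the past.
\end{lemma}

\begin{proof}
Along a family in $\si$, the field $J$ vanishes at the singular end. Hence $J\dot J<0$ at all earlier times. Pulling the families back to $\Sigma$, we see that $\Sigma\setminus\reg_\infty$ consists of the point $(0,0)$ and countably many strictly decreasing arcs. Their images under $\iota$ are strictly increasing, and two arcs of opposite kinds meet at most once.

When a family is followed backwards, $J\neq0$ at any point where it meets a new tangency or a vertex. By (J1), the parameters for which this happens at a given step are isolated among those that were regular until then. So they are countable.
\end{proof}

The next lemma is a two-point version of the monotonicity of $J\dot J$. It expresses the same convexity that is exploited in \cite{bfk}. For $z,z'\in\Sigma$ put $\Delta(z,z'):=(y-y')(\sin\theta-\sin\theta')$.

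\begin{lemma}\label{lem-mono}
Let $z\ne z'$ have the same itinerary up to their $n$-th return, $n\ge1$. Then
\[
\Delta(R^nz,R^nz')-\Delta(z,z')\ge\sum(\tau+\tau')(1-v\cdot v'),
\]
where the sum runs over corresponding flights, of lengths $\tau,\tau'$ and velocities $v,v'$. The left side is strictly positive.
\end{lemma}

\begin{proof}
At a crossing, $\Delta=(q-q')\cdot(v-v')$, where $q,q'$ are the positions. Over a pair of corresponding flights this expression increases by $(\tau v-\tau'v')\cdot(v-v')=(\tau+\tau')(1-v\cdot v')$. At a pair of collisions it increases by $c\,\nu\cdot(q-q')+c'\nu'\cdot(q'-q)$, where $c,c'>0$ and $\nu,\nu'$ are the outer normals of the obstacle. By strict convexity this is positive unless $q=q'$. Finally, either the first flights have $v\ne v'$, or the first collisions have $q\ne q'$.
\end{proof}

\section{Neighborhoods of the singularities}\label{sec-sing}

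The \emph{clearance} $d(c)$ of a link $c$ is the distance from its line to the nearest parallel line that is tangent to an obstacle or passes through $O$ or $\pm V$. In each direction there are at most five such lines. So, for an interval $I$ of directions,
\begin{equation}\label{clear}
\mu\{c:\ d(c)\le\eps,\ \vartheta(c)\in I\}\le C\eps|I| .
\end{equation}

\begin{lemma}\label{lem-pass}
Consider a piecewise $C^1$ family of links from $B_2$ to $B_4$, with $s\in(0,1]$ and $\int\max|J|\,ds\le\eps$, the maximum being taken over the link. Suppose that, as $s\to0$, the links tend to a segment tangent to $B_1$. Then the link at $s=1$ has clearance at most $4\eps$.
\end{lemma}

\begin{proof}
Let $q_1$ be the point of tangency. Write the lines as $\{P\cdot\nu_s=p_s\}$, with the unit vector $\nu_s$ pointing into the first quadrant. Put $e_s(P):=P\cdot\nu_s-p_s$. The lines miss $B_1$, so the clearance is at most $\min(e_s(q_1),|p_s|)$.

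The function $\partial_se_s(P)$ is affine in $P$. By (J1) it is bounded by $\max|J|$ whenever the foot of $P$ lies on the link. This is the case for $P=O$. It is also the case for the point $\sigma q_1$, with $\sigma=p_s/(q_1\cdot\nu_s)$, at which the line cuts the segment $[O,q_1]$. Therefore $|\partial_se_s(q_1)|\le3\max|J|$ as long as $\sigma\ge1/2$.

If $\sigma\ge1/2$ throughout, then $e_1(q_1)\le3\eps$. Otherwise, at the first parameter with $\sigma=1/2$ we have $p_s=e_s(q_1)\le3\eps$, and so $|p_1|\le4\eps$.
\end{proof}

Call a beam of links \emph{admissible} if the rays reflected at its end are parallel, or form a convergent beam up to one more regular collision. An admissible beam is convergent. We say that a link $c$ is \emph{$\eps$-close} to $c'\in\si$ if admissible beams of initial width at most $\eps$ join $c$ to links $c_i$ whose initial points and directions converge to those of $c'$.

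\begin{theorem}\label{thm-flux}
Let $I$ be an interval in one of the families of $\si$. The links that are $\eps$-close to some element of $I$ lie in a measurable set $D_\eps(I)$ with
\[
\mu(D_\eps(I))\le C\eps|I|+o(\eps)\qquad(\eps\to0),
\]
where $C$ depends only on $f$.
\end{theorem}

\begin{proof}
We write the estimates as if a single beam ran from $c'$, at $s=0$, to $c$, at $s=1$. Each of them is obtained by integration along the beam. For the beams that start from $c_i$ it therefore holds with an error that vanishes as $i\to\infty$. Up to symmetry there are three cases.

\medskip\noindent\textsc{Case 1:} $c'$ ends at $V$. The links ending at $V$ form a relatively compact family and have length at least $f(0)$. By strict convexity, a link that crosses the $x$-axis, and whose line is close to a line of this family, ends close to $V$. As long as this is so along the beam, the links have length $\tau\ge f(0)/2$, and the foot of $V$ lies within distance $2\tau$ ahead of their start. On that range the linear extension of a convergent field is bounded by its initial value.

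Hence the distance from $V$ to the line is at most $\eps$, and the direction has changed by at most $2\eps/f(0)$. For small $\eps$ the situation persists up to $s=1$, and (\ref{clear}) gives the bound.

\medskip\noindent\textsc{Case 2:} $c'$ is tangent to $B_1$ and $c$ goes from $B_2$ to $B_4$. Lemma \ref{lem-pass} gives $d(c)\le4\eps$. All the links have length at least $\rho_0$, so the direction changes by at most $\eps/\rho_0$. Again (\ref{clear}) applies.

\medskip\noindent\textsc{Case 3:} $c'$ is tangent to $B_1$ at $q_1$ and $c$ goes from $B_2$ to $B_1$. We show that all these links together have measure $o(\eps)$. We describe $c$ by the point $q=(x,y)$ and the angle $\ph$ of its final collision.

Let $\psi=\alpha+\ph$ be the direction of the reflected ray, measured clockwise from the $x$-axis, and denote $\partial_s$ by a prime. On that ray $J=r'\sin\ph-t\psi'$. By admissibility $r'\neq0$ and $r'\psi'\ge0$. Since $\ph'=\psi'+kr'$ and $\ph$ increases from $0$, we have $r'>0$ and $\psi'\ge0$.

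On the incoming link $|\dot J|=\psi'+2kr'\ge\ph'$. This link crosses the $y$-axis, so its length is at least $x$. At its start, therefore,
\[
|J|\ge r'\sin\ph+x\ph'\ge(x\sin\ph)'.
\]
It follows that $x\sin\ph\le\eps$ at $s=1$. For fixed $x_0>0$, the links with $x\ge x_0$ thus have measure at most $C\eps^2\int_{x\ge x_0}x^{-2}\,dr=O(\eps^2)$.

Now let $x<x_0$. The reflected rays are parallel or converge until they reach $B_4$. They start at height at least $y$, so in both cases $0\le\psi-\alpha(q_1)\le\eps/y$ along the beam. The height $y$ is bounded below on $\{x<x_0\}$. For small $\eps$ we get $\sin(\alpha(q_1)-\alpha)\le2\sin\ph$ along the beam, and the distance from $q$ to the tangent at $q_1$ is
\[
\int\sin(\alpha(q_1)-\alpha)\,r'\,ds\le2\eps .
\]
Let $\ph^*(q)$ be the supremum of $\alpha(q_1)-\alpha(q)$ over all points $q_1\in\uw$ to the left of $q$ whose tangent passes within $2\eps$ of $q$. We have shown that $\ph\le\ph^*(q)+\eps/y$. So the measure in question is at most
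\[
\int_{x<x_0}(\ph^*)^2\,dr+\eps^2\int_{x<x_0}\frac{dr}{y^2}\ \le\ C\,\mu\{x<x_0,\ \ph<\ph^*\}+O(\eps^2).
\]
The outgoing links in the last set have clearance at most $2\eps$. Their directions lie in the range of $\alpha$ over $\{x<x_0\}$, an interval whose length tends to $0$ with $x_0$. We conclude by (\ref{clear}), letting first $\eps$ and then $x_0$ tend to $0$.
\end{proof}

\section{Local stable and unstable manifolds}\label{sec-lsum}

\begin{definition}\label{def-lsm}
A \emph{local stable manifold} (LSM) is a $C^1$ arc in $\reg_\infty$, tangent to $E^s$, whose width at the $n$-th collision tends to $0$. A \emph{local unstable manifold} (LUM) is the image of an LSM under $\iota$.
\end{definition}

Contraction is thus measured on wave fronts, rather than in the coordinates $(r,\ph)$ used in \cite{l1}.

Fix a point of $\reg_1\cap\iota\reg_1$ and small open neighborhoods $U,U'$ of it, with $\overline U\subset U'$ and $\overline{U'}$ compact in $\reg_1\cap\iota\reg_1$. Constants may depend on these sets. On $U'$, the time $t_1$ and the coefficient $\kappa_1$ of the first collision are bounded away from $0$ and $\infty$. A vector in $\co_1$ has $-\dot J/J\ge\kappa_1$ just before that collision. Hence there is a $\lambda<1$ such that, for these vectors,
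\begin{equation}\label{contr}
C^{-1}\le-\frac{d\theta}{dy}\le C,\qquad |J(t_1)|\le\frac{|J(0)|}{1+\kappa_1t_1}\le\lambda|J(0)| .
\end{equation}

Suppose that a convergent beam of small width contains a trajectory that crosses $\Sigma$ in $U$, or close to $U$. By the slope bound, the whole beam crosses in $U'$. By the next collision its width has then been multiplied by at most $\lambda$. In the same way, a narrow divergent beam expands by at least $\lambda^{-1}$ on the flight that precedes a visit. We call a curve \emph{short} if its length is below a fixed constant, so small that this contraction applies to it, and to a union of two such curves, at every visit.

Let $\xi$ be a linear coordinate on $\Sigma$ that is comparable to arc length along the curves in $U'$ tangent to $\co_1$. For instance, one may take $\xi=y$. For $z\in U\cap\reg_\infty$, consider the direction of flight after the $n$-th collision as a function on $\reg_n\cap U'$. Let $W_n(z)$ be the connected component of its level set through $z$. This is a $C^1$ graph over $\xi$, tangent to $\co_n$.

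We say that $z$ is \emph{$\delta$-cut at $z'$} if $z'$ is the limit of points $z_i\in W_{n_i}(z)$ with $|\xi(z_i)-\xi(z)|\le\delta$, and $z'\notin\reg_{n_i}$.

\begin{theorem}\label{thm-ex}
For small $\delta$, the $\delta$-cut points of $U$ lie in a set of measure at most $C\delta$. Almost every other $z\in U$ has an LSM $W^s(z)$ that is a graph over $[\xi(z)-\delta,\xi(z)+\delta]$.
\end{theorem}

\begin{proof}
Let $z$ be $\delta$-cut at $z'$, and let the first singular collision of $z'$ be the $j$-th. Then $2\le j\le n_i$, because $z'\in U'$. Suppose that $z$ makes $m$ visits before its $(j-1)$-th collision. At that collision, the arcs of $W_{n_i}(z)$ from $z$ to $z_i$ give admissible beams of width at most $C\delta\lambda^m$. The link of $z$ that starts there is therefore $C\delta\lambda^m$-close to the singular link of $z'$. By (\ref{count}) and Theorem \ref{thm-flux}, such points $z$ have total measure at most $C\sum_m\delta\lambda^m$.

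If $z$ is not $\delta$-cut, every $W_n(z)$ extends over the whole interval, since an endpoint there would be a cut. By (\ref{contr}), a subsequence converges uniformly to a graph $W$. It lies in $\reg_\infty$, since a singular point of $W$ would also be a cut. For each $n$, the cones $\co_n$ are continuous near $W$ and contain the tangents of all later approximants. They shrink to $E^s$, so $W$ is $C^1$ and tangent to $E^s$. Almost every $z$ makes infinitely many visits, and after $m$ of them the width of $W$ is at most $C\delta\lambda^m$.
\end{proof}

This proves Theorem \ref{main}(a).

We record a uniqueness property. Suppose that two short LSMs meet, and that one of them contains a point with infinitely many visits. Their union shrinks to a point along those visits. By Lemma \ref{lem-mono}, $\Delta<0$ for any two distinct points of the union. So the union is a single decreasing graph. In particular the whole sequence $W_n(z)$ converges, and $W^s(z)$ depends measurably on $z$.

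\section{Absolute continuity}\label{sec-ac}

From now on we assume (H). The \emph{$l$-th block} of $z\in U$ is the part of its trajectory from the link of the $l$-th visit to the link of the $(l+1)$-th visit, both included. We write $\kappa_i$ for the coefficient of the $i$-th collision, and $\tau_i$ for the length of the link that follows it. The modulus of the Jacobi field of a beam at that collision is denoted by $Y_i$. Put $\eps_l:=\lambda^{l/9}$.

\begin{lemma}\label{lem-block}
For almost every $z\in U$, the following holds for all large $l$. Deform the $l$-th block of $z$ through one beam, or two consecutive beams, each convergent or divergent and of width at most $\eps_l^3$. Then the deformation stays away from singular collisions, and along it
\begin{equation}\label{logder}
|\partial_s\log\kappa_i|\le C\eps_l^{-2}\,Y_i,\qquad
|\partial_s\log\tau_i|\le C\eps_l^{-2}\max(Y_i,Y_{i+1}).
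\end{equation}
\end{lemma}

\begin{proof}
Let $a_l$ be $l^{-2}$ plus the length of $\{a\in(0,1):\omega(a)>1/\eps_l\}$. Since $\omega$ is nonincreasing, $\omega(a_l)\le1/\eps_l$ for large $l$. By (H), $\sum a_l<\infty$. Write $a=a_l$ and $\eps=\eps_l$. We claim that, for almost every $z$ and all large $l$, every collision of the block and every link adjacent to it satisfy
\begin{equation}\label{safe}
\begin{gathered}
\min(x,y)\ge2a,\qquad (1+|q|)\sin\ph\ge\eps,\qquad \sin^2\ph\ge\eps k,\\
\tau\sin\ph\ge\eps,\qquad d\ge\eps .
\end{gathered}
\end{equation}
Here $q=(x,y)$ is the collision point folded back to $\uw$. The two links through $U$ range in a compact regular set, so the first four conditions hold at their ends.

A block that violates the first condition crosses one of four segments of length $4a$ that cut off the tips of $Q_4$. The links that do so have measure at most $Ca$. The second condition fails on a set of measure at most $C\eps^2\int(1+|q|)^{-2}dr\le C\eps^2$. The third and the fifth fail on sets of measure at most $C\eps$, by (\ref{total}) and (\ref{clear}).

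For the fourth, note that every link crosses an axis. If it crosses the $x$-axis, then $\tau\ge y/(\sin\ph+\sin\alpha)$. As $y\ge2a\ge2\eps$, failure implies $\sin\ph\le2\eps\sin\alpha/y$. This has measure at most $C\eps^2\int_{2a}^\infty y^{-2}dy\le C\eps$. The $y$-axis is symmetric. All these bounds are summable in $l$, so (\ref{count}) and the Borel--Cantelli lemma prove the claim.

Now perform the deformation. Its first and last links cross $\Sigma$ in $U'$ and remain uniformly regular. Suppose that the first four inequalities in (\ref{safe}) have held so far with their right sides halved. From $|\partial_sr|=Y/\sin\ph$ we get
\[
|\partial_s\log(1+|q|)|\le\frac{2Y}{\eps},\qquad
|\partial_s\log k|\le\frac{2\omega(a)Y}{\eps},\qquad
|\partial_s\log\tau_i|\le\frac{2(Y_i+Y_{i+1})}{\eps}.
\]
We have $|\dot J|\le Y/\tau$ on the outgoing link if the beam is convergent, and on the incoming link if it is divergent. By (J2),
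\[
|\partial_s\log\sin\ph|\le Y\Big(\frac{k}{\sin^2\ph}+\frac1{\tau\sin\ph}\Big)\le\frac{4Y}{\eps}.
\]
Convexity gives $x|f'(x)|\le2f(x/2)$. So $(1+|q|)\sin\alpha$ is bounded on $\{y\le x\}$, and likewise $(1+|q|)\cos\alpha$ is bounded on $\{x\le y\}$. Hence $|\partial_s\min(x,y)|\le CY/\eps$.

On integration, the logarithms change by $O(\eps)$, and $\min(x,y)$ changes by $O(\eps^2)=o(a)$. The halved inequalities therefore persist, and (\ref{logder}) follows. No collision can become tangential, reach a vertex or escape to infinity. The only other way to become singular is for a link between opposite obstacles to touch a third one. Lemma \ref{lem-pass} excludes this, since $d\ge\eps>8\eps^3$.
\end{proof}

Let $G\subset U\cap\reg_\infty$ be the full-measure set of points that make infinitely many visits and satisfy Lemma \ref{lem-block}. For $z\in G$, let $R^{n_m}z$ be the $m$-th visit, and put
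\[
A_m(w):=\Big|\frac{\partial\,\theta(R^{n_m}w)}{\partial\theta}\Big| .
\]
A \emph{divergent arc} is a $C^1$ arc in $U'$ along which $dy\,d\theta\ge0$. Vertical segments and LUMs are examples.

\begin{lemma}\label{lem-dist}
Let $z\in G$ and let $w$ lie on a short LSM through $z$. The following holds for all large $m$, with constants independent of $m$.
\begin{itemize}
\item[(a)] $C^{-1}\le A_m(w)/A_m(z)\le C$.
\item[(b)] Take a divergent arc that starts at $w$ and has length $\ell\le\lambda^{m/2}/A_m(w)$. Then $R^{n_m}$ is regular on it, and the $\theta$-coordinates of the images of its ends differ by an amount between $C^{-1}\ell A_m(w)$ and $C\ell A_m(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
The number $A_m$ is the final value of $\dot J$ for the Jacobi field with $J(0)=0$ and $\dot J(0)=1$. From the first collision on, the field of any unit divergent vector based in $U'$ is comparable to this one, and so is its time derivative. This holds just after the first collision by compactness, and persists because the evolution has nonnegative coefficients.

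Combine (\ref{logder}) with Lemma \ref{lem-tele} of the Appendix. Along an LSM or a divergent arc to which Lemma \ref{lem-block} applies, the $l$-th block contributes to the variation of $\log A_m$ at most
\begin{equation}\label{blockdist}
C\eps_l^{-2}\times(\text{largest width of the beam in the block}).
\end{equation}
Lemma \ref{lem-block} omits finitely many initial blocks. By compactness, these contribute at most a constant times the length of the curve.

Along the LSM, the width in the $l$-th block is at most $C\lambda^l$. This is less than $\eps_l^3$ for large $l$, and it makes (\ref{blockdist}) summable. This proves (a).

For (b), let the arc grow from $w$. As long as $R^{n_m}$ is regular on it and $A_m$ stays within a factor $2$ of $A_m(w)$, its width at the $m$-th visit is at most $C\lambda^{m/2}$. In the $l$-th block, $l<m$, its width is then at most $C\lambda^{m/2}\lambda^{m-l}\le\eps_l^3$. Apply Lemma \ref{lem-block} to the LSM from $z$ to $w$, followed by the arc. No singularity is approached, and the variation of $\log A_m$ is at most
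\[
o(1)+C\sum_{l<m}\lambda^{-2l/9}\lambda^{m/2}\lambda^{m-l}=o(1)\qquad(m\to\infty).
\]
So the arc can grow to its full length. Since $\theta$ is monotone along its image, (b) follows.
\end{proof}

\begin{theorem}\label{thm-ac}
Let $\sigma,\sigma'$ be divergent arcs, and let $E\subset\sigma\cap G$ have positive outer length. Suppose that each $z\in E$ is joined to a point $h(z)\in\sigma'$ by a short LSM. Then $h(E)$ has positive outer length. The time-reversed statement holds for LUMs.
\end{theorem}

\begin{proof}
Distinct points of $\sigma$ have $\Delta\ge0$, so their LSMs are disjoint. Hence $h$ is strictly monotone. Extend it to a strictly monotone function of arc length. It suffices to show that $h'(z)\ne0$ at every density point $z\in E$ at which $h'$ exists.

For large $m$, choose $z'\in E$ at an arc distance $\ell$ from $z$ that lies between $\frac12\lambda^{m/2}/A_m(z)$ and $\lambda^{m/2}/A_m(z)$. By Lemma \ref{lem-dist}(b), the $\theta$-coordinates of $R^{n_m}z$ and $R^{n_m}z'$ differ by at least $\lambda^{m/2}/C$.

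The trajectory of $z'$ is close to $U$ at the first $m$ visits of $z$. So the images under $R^{n_m}$ of both LSMs have length at most $C\lambda^m$. Consequently the $\theta$-coordinates of $R^{n_m}h(z)$ and $R^{n_m}h(z')$ also differ by at least $\lambda^{m/2}/C$. Now apply Lemma \ref{lem-dist}(b) with $w=h(z)$, and then (a). The arc of $\sigma'$ from $h(z)$ to $h(z')$ has length at least $\lambda^{m/2}/(CA_m(h(z)))\ge\ell/C$. Let $m\to\infty$.
\end{proof}

This proves Theorem \ref{main}(b). We use it in the following form.

\begin{corollary}\label{cor-br}
Let $A^s,A^u\subset U$ be measurable sets whose points carry LSMs $W^s(z)$ and LUMs $W^u(w)$ as in Theorem \ref{thm-ex}. Suppose that each $W^s(z)$ meets each $W^u(w)$, at a point $[z,w]$. If $N\subset\Sigma$ is null, then $[z,w]\notin N$ for almost every $(z,w)\in A^s\times A^u$.
\end{corollary}

\begin{proof}
We may take $N$ Borel. Almost every vertical line meets $N$ in zero length. By Theorem \ref{thm-ac} for LUMs and Fubini's theorem, the points $w$ whose LUM crosses a given such line inside $N$ form a null set. By Fubini's theorem again, $W^u(w)\cap N$ has zero length for almost every $w$.

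Fix such a $w$. Apply Theorem \ref{thm-ac} with $\sigma$ vertical and $\sigma'=W^u(w)$. It shows that $\{z\in A^s\cap G:[z,w]\in N\}$ meets every vertical line in zero length.
\end{proof}

\section{Local and global ergodicity}\label{sec-erg}

Call a measurable function $u$ on $\Sigma$ \emph{saturated} if, outside a null set, $u(z)=u(z')$ in both of the following situations: $R^nz$ and $R^nz'$ lie on one LSM for some $n\ge0$; or $R^{-n}z$ and $R^{-n}z'$ lie on one LUM for some $n\ge0$. This class of functions is invariant under $R^{\pm1}$ and $\iota$.

\begin{theorem}\label{thm-sat}
Under \emph{(H)}, every saturated function is constant almost everywhere.
\end{theorem}

The main step is a tail bound in the sense of \cite{sc,kss,lw}.

\begin{lemma}\label{lem-tail}
For each $\eta>0$ there is a finite union $F\subset\Sigma$ of disjoint compact $C^1$ arcs with the following property. For small $\delta$, the points of $U$ that are $\delta$-cut at a point outside $F$ lie in a set of measure at most $C\eta\delta$, with $C$ independent of $\eta$. At any of its points in $\reg_n$, the set $F$ is tangent to $\co_n$.
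\end{lemma}

\begin{proof}
Take a singular link with regular past, and a Jacobi field that is convergent just after its initial collision. A time $t$ earlier, $|J|$ is larger by a factor at least $1+\kappa t$, where $\kappa>0$ refers to that collision. By Lemmas \ref{lem-rec} and \ref{lem-sing}, we can therefore choose an integer $M$ and a finite union $K\subset\si$ of disjoint compact intervals such that:
\begin{itemize}
\item $|\si\setminus K|<\eta$;
\item for links in $K$, the $M$ collisions before the initial one are regular, and the above factor at the earliest of them exceeds $1/\eta$.
\end{itemize}
Let $F$ be the set of points of $\Sigma$ whose first singular collision has index at most $M+1$ and ends a link of $K$. It is a finite union of pull-backs of the intervals of $K$. These are disjoint, since a point determines its first singular link. Along them $J$ vanishes at the singular collision, which gives the last assertion.

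Let $z$ be $\delta$-cut at $z'\notin F$. Let $j$ be the index of the first singular collision of $z'$, and $c'$ the link that ends there. Let $c$ be the corresponding link of $z$.

\medskip\noindent\textsc{Case 1:} $c'\notin K$. As in Theorem \ref{thm-ex}, $c$ is $C\delta\lambda^m$-close to $c'$, where $m$ is the number of visits before $c$. The set $\si\setminus K$ is a finite union of intervals. By Theorem \ref{thm-flux} and (\ref{count}), for small $\delta$ these points $z$ have measure at most $C\sum_m\eta\delta\lambda^m$.

\medskip\noindent\textsc{Case 2:} $c'\in K$ and $j>M+1$. Let $m$ be the number of visits before collision $j-1-M$. At that collision the beams from $z$ to $z_i$ have width at most $C\delta\lambda^m$. One of their ends tends to the compact set obtained by following $K$ backwards for $M$ collisions. Near that set, $|\partial_sr|+|\partial_s\ph|\le C_K|J|$ by (J2). For small $\delta$ the beams thus lie in a neighborhood where the factor still exceeds $1/\eta$.

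It follows that $c$ is $C\eta\delta\lambda^m$-close to $c'$. Apply (\ref{count}) to the $M$-step preimage of $D_{C\eta\delta\lambda^m}(\si)$. These points $z$ also have measure at most $C\sum_m\eta\delta\lambda^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sat}]
Passing to level sets, we may assume that $u$ takes the values $0$ and $1$. We first show that $u$ is a.e.\ constant near any $z_0\in\reg_\infty$. Replacing $z_0$ by $Rz_0$, we may assume that $z_0\in\iota\reg_1$ as well.

Let $-b$ be the slope of $E^s(z_0)$, and use the coordinates $\xi:=by/100$ and $\zeta:=\theta+by$. Divergent vectors satisfy $|d\xi|\le|d\zeta|/100$. Choose $n$ large and $U'\subset\reg_n$ small, so that the vectors of $\co_n$ satisfy $|d\zeta|\le|d\xi|/100$ on $U'$. Take $U$ to be a square about $z_0$ in these coordinates. We use $\xi$ to define cuts in the future and $\zeta$ to define cuts in the past.

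Fix $\eta$, and let $P\subset U$ be a square of small side $\delta$. Suppose that two points of $P$ are $2\delta$-cut at points of $F$. The two cut points lie on the same arc of $F$, and their $\xi$-coordinates differ by at most $5\delta$. So the $\zeta$-coordinates of the two points differ by at most $(2+5+2)\delta/100$. Such points therefore fill at most $9\%$ of the area of $P$. The same holds in the past.

Call $P$ \emph{good} if the exceptional sets of Lemma \ref{lem-tail}, for the future and the past, together fill at most $2\%$ of it. In a good square, at least $80\%$ of the points have both an LSM and an LUM of radius $2\delta$. Each of these LSMs meets each of these LUMs. By Corollary \ref{cor-br}, $u(z)=u([z,w])=u(w)$ for almost every pair of such points. So $u$ takes one value on at least $80\%$ of $P$. Two good squares that overlap by half have the same prevailing value.

Now let $P_0\subset U$ be any square, of side $\ell$. Cover it with the squares of side $\delta=\ell/N$ on a grid of step $\delta/2$. By Lemma \ref{lem-tail}, at most $C\eta/\delta$ of them are not good. This is less than $N/100$ if $\eta$ is small and $N$ is large. A row of good squares meets every column of good squares, so all such rows have the same prevailing value. They cover at least $99\%$ of $P_0$. Hence $u$ takes one value on more than three quarters of $P_0$.

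The mean of $u$ over $P_0$ depends continuously on $P_0$, so this value is the same for all squares in $U$. By the Lebesgue density theorem, $u$ is a.e.\ constant on $U$.

By time reversal, the same holds near every point of $\iota\reg_\infty$. By Lemma \ref{lem-sing}, only countably many points of $\Sigma$ are left out. Their complement is connected, so $u$ is a.e.\ constant on $\Sigma$.
\end{proof}

Let $\Phi_t$ be the flow in $Q_2$. Give its phase space the metric pulled back by
\[
(q,v)\mapsto\big(q,\ \min(1,\operatorname{dist}(q,\partial Q_2))\,v\big).
\]
If $z,z'$ lie on one LSM, then
\begin{equation}\label{asym}
\operatorname{dist}(\Phi_tz,\Phi_{t+c}z')\to0\quad(t\to+\infty),\qquad c:=-\int_z^{z'}\sin\theta\,dy,
\end{equation}
the integral being taken along the LSM. Indeed, this time shift turns the beam into a wave front. Its length $\int|J|\,ds$ and its angular spread $\int|\dot J|\,ds$ both tend to $0$. The same formula holds for LUMs as $t\to-\infty$.

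\begin{proof}[Proof of Theorem \ref{main}(c)]
We use Hopf's argument for infinite measure \cite{h}. Let $g_0:=e^{-|q|}$, and let $g$ be Lipschitz with bounded support. The flow is conservative, so the ratio ergodic theorem applies. The ratio of $\int_0^tg\circ\Phi_s\,ds$ to $\int_0^tg_0\circ\Phi_s\,ds$ converges a.e.\ to the same invariant function as $t\to+\infty$ and as $t\to-\infty$.

Along asymptotic trajectories, the differences between the values of $g$, and of $g_0$, are $o(g_0)$, while the integral of $g_0$ diverges. By (\ref{asym}) the limit defines a saturated function on $\Sigma$, so it is constant. Such functions $g$ are dense in $L^1$, hence $\Phi_t$ is ergodic. The flow in $Q$ is a factor of $\Phi_t$, and the two maps are its return maps to global cross sections.
\end{proof}

\section{Mixing and the Bernoulli property}\label{sec-mix}

We use three published results.
\begin{itemize}
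\item[(M1)] Let an invertible map, or a flow, on a metric space preserve a finite Borel measure, and let $g\in L^2$. Every weak limit point of the time translates of $g$, as time tends to infinity, takes equal values at forward asymptotic points and at backward asymptotic points, outside a null set (Coud\`ene \cite{co}).
\item[(M2)] For a stationary process $(X_n)$, let $\beta(n)\in[0,1]$ be the total variation distance between the joint law of $(X_i)_{i\le0}$ and $(X_i)_{i\ge n}$ and the product of their laws. If the shift is mixing, then either $\beta(n)\to0$ or $\beta(n)=1$ for all $n$ (Berbee \cite{be}, Bradley \cite{br1}; see \cite[\S4]{br2}).
\item[(M3)] A finite-valued stationary process with $\beta(n)\to0$ is Bernoulli \cite{fo}. Increasing limits and factors of Bernoulli systems are Bernoulli, possibly of infinite entropy \cite{o}.
\end{itemize}
Deducing the weak Bernoulli condition from a product structure is an idea of Ledrappier \cite{ld}. Fix sets $A^s,A^u$ of positive measure as in Corollary \ref{cor-br}; any good square provides them.

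\begin{proof}[Proof of Theorem \ref{main}(d)]
Normalize $\mu$ on $\Sigma$, and use the metric given by the coordinates $(y\cos\theta,\theta)$. Since $y$ is bounded, points on one LSM are asymptotic under $R$. By (M1) and Theorem \ref{thm-sat}, all weak limit points of $g\circ R^n$ are constant. So $R$ is mixing.

Let $X_0(z)$ be the itinerary of $z$ up to its first return, and $X_n:=X_0\circ R^n$. This countable-valued process generates. Indeed, suppose that two distinct points $z,z'$ have the same sequence, and that $z$ visits $U$ infinitely often in both directions of time. After reversing time if necessary, $\Delta(z,z')\ge0$. By Lemma \ref{lem-mono}, $\Delta(R^nz,R^nz')$ is positive and increasing for $n\ge1$. It is at most $4f(0)$, so the sum in that lemma converges. The flights that follow the visits have lengths bounded below, so $|v-v'|\to0$ along the visits. Then $\Delta\to0$ along them, a contradiction.

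Suppose that $\beta(1)=1$. Then the joint law of past and future is carried by a Borel set $Z$ that is null for the product of their laws. Let $N$ be the null set of points whose sequence is not in $Z$. The point $[z,w]$ has the past of $w$ and the future of $z$. So $[z,w]\in N$ for almost every $(z,w)\in A^s\times A^u$, against Corollary \ref{cor-br}.

By (M2), $\beta(n)\to0$. This remains true when all but finitely many symbols are merged into one. By (M3), $R$ is Bernoulli. So is its factor, the return map to the vertical side of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(e)]
We use the classical relation between time shifts and areas \cite[Ch.~6]{cm}. Let $u$ be a weak limit point of $g\circ\Phi_t$, and put $u_z(t):=u(\Phi_tz)$ for $z\in\Sigma$. By (M1) and (\ref{asym}), there is a null set $N\subset\Sigma$ with the following property. If $z,z'\notin N$ lie on one LSM or on one LUM, then $u_z(t)=u_{z'}(t+c)$ for almost every $t$.

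Take $z,z'\in A^s$ and $w,w'\in A^u$. For almost every choice, the four corners of the quadrilateral formed by their manifolds avoid $N$, by Corollary \ref{cor-br}. Going around it shows that $\oint\sin\theta\,dy$ is a period of $u_{[z,w]}$. By Stokes' theorem this number is the signed $\mu$-area of the quadrilateral. For almost every $(z,w,w')$, it takes uncountably many values as $z'$ varies. The periods form a closed subgroup of $\mathbb R$, so $u_{[z,w]}$ is a.e.\ constant.

The set of $z\in\Sigma$ for which $u_z$ is a.e.\ constant is $R$-invariant. By Corollary \ref{cor-br} it is not null, so by part (c) it has full measure. Thus $u$ is invariant under the flow, and hence constant.
\end{proof}

\section{Examples of ergodic tables}\label{sec-ex}

\begin{proposition}\label{prop-ex}
Let $f$ be $C^3$ with $f(0)<\infty$, and let $\uw$ extend to $V$ as a $C^3$ arc of positive curvature, possibly tangent to the $y$-axis. Put
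\[
L(x):=\sup_{1\le t\le x}\frac{t\,|f'''(t)|}{f''(t)} .
\]
If $\int_1^\infty\log^+L(x)\,|f'(x)|\,dx<\infty$, then \emph{(H)} holds.
\end{proposition}

\begin{proof}
We have $|d\log k/dr|\le|f'''|/f''+3|f'|f''$, and $t|f'(t)|$ is bounded for $t\ge1$. Let $x\ge2$ and $t\in[1,x]$. Then $f''\ge f''(t)/e$ on a subinterval of $[1,x]$ of length $\min(1/2,1/L(x))$. As $f''$ is integrable on $[1,\infty)$, this gives $f''(t)\le C(1+L(x))$. Hence $\omega(f(x))\le C(1+L(x))$. Substitute $a=f(x)$ in (H).
\end{proof}

Theorem \ref{main} therefore applies to the following tables.
\begin{enumerate}
\item Every table that is regular as in Proposition \ref{prop-ex} and satisfies conditions (A4) and (A5) of \cite{l1}. These say that $|f'''|\le Cf''$ and $|f'|\ge f^\gamma/C$ at infinity, for some $\gamma>0$. They give $L(x)\le Cx\le Cf(x)^{-\gamma}$. In particular $f(x)=Ce^{-kx}$ is ergodic, as conjectured in \cite[\S2]{l1}.
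\item The tables of \cite{l2}, for which $L$ is bounded.
\item Superexponential cusps, such as $\exp(-(1+x)^2)$ and $\exp(-e^{1+x})$. These violate (A4).
\item Slow cusps, such as $1/\log(2+x)$, which violate (A5). Another family is $f(x)=\int(1+x)^{-p}\,d\nu(p)$, for any probability $\nu$ on $(0,1]$. Here $L\le3$, and the decay can be made arbitrarily slow.
\item Cusps with rapidly oscillating curvature, such as the one defined by
\[
f''(x)=(1+x)^{-3}\big(2+\sin e^{\sqrt{1+x}}\big).
\]
\end{enumerate}
Finally, for $f(x)=Cx^{-p}$ on all of $(0,+\infty)$, the function $\omega$ is bounded. So these tables with two infinite cusps are ergodic too. They include the hyperbola billiard $\{x,y\ge0,\ xy\le1\}$.

\appendix
\section{Appendix: A telescoping lemma}

Consider a trajectory with collision coefficients $\kappa_i$ and flight times $\tau_i$, where $\tau_0$ is the time before the first collision. Let $J$ be the Jacobi field with $J(0)=0$ and $\dot J(0)=1$. Let $A$ be the value of $\dot J$ after the $n$-th collision, regarded as a function of the $\kappa_i$ and $\tau_i$. Put
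\[
c_i:=\frac{\partial\log A}{\partial\log\kappa_i},\qquad g_i:=\frac{\partial\log A}{\partial\log\tau_i}.
\]
A subscript $i$ on a field denotes its value at the $i$-th collision.

\begin{lemma}\label{lem-tele}
We have $0\le c_i,g_i\le1$. Let $Z$ be either $J$ or a positive Jacobi field that is convergent up to collision $n+1$. Then, for $1\le i_1\le i_2\le n$,
\[
\sum_{i=i_1}^{i_2}\big(c_iZ_i+g_i\max(Z_i,Z_{i+1})\big)\le3\max_{i_1\le i\le i_2+1}Z_i .
\]
\end{lemma}

\begin{proof}
Let $J^*$ be the Jacobi field that equals $1$ on the link after the $n$-th collision. It is positive and nonincreasing. The Wronskian is constant, so
\[
A=\dot JJ^*+J|\dot J^*|
\]
at all times up to that link. Varying one parameter gives $c_i=\kappa_iJ_iJ_i^*/A$ and $g_i=\tau_i\dot J|\dot J^*|/A$, the derivatives being taken on the $i$-th link.

The function $\dot JJ^*/A$ takes values in $[0,1]$. It jumps up by $c_i$ at the $i$-th collision and drops by $g_i$ along the $i$-th link. This proves the first claim. If $b_i$ is its value just before the $i$-th collision, then
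\begin{equation}\label{ci}
c_i=b_{i+1}-b_i+g_i .
\end{equation}

On the $i$-th link, $J_{i+1}|\dot J^*|\le A$ and $\dot JJ_i^*\le A$. Therefore
\[
g_i\le1-J_i/J_{i+1},\qquad g_i\le1-J^*_{i+1}/J^*_i .
\]
If $Z$ is convergent, the constant $Z\dot J^*-\dot ZJ^*$ is nonnegative, as one sees on the last link. So $J^*/Z$ is nondecreasing, and $g_i\le1-Z_{i+1}/Z_i$.

In both cases $Z$ is monotone and $g_i\max(Z_i,Z_{i+1})\le|Z_{i+1}-Z_i|$. These terms add up to at most $\max Z_i$. By Abel's inequality, $\sum(b_{i+1}-b_i)Z_i\le\max Z_i$. With (\ref{ci}) this gives $\sum c_iZ_i\le2\max Z_i$.
\end{proof}

\end{document}
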